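\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem,parskip}
\usepackage[square,semicolon]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Online Fair Division with One Buffer Slot per Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \emph{online fair division} of indivisible \emph{mixed manna} among $n$ additive agents, each of whom assigns at most $k$ distinct values to the items. Amanatidis, Giaconi, Markakis and Protopapas showed that a buffer of size $(n-1)k$ suffices to keep the allocation \emph{envy-free up to one item} at all times, and \emph{envy-free} at regular intervals. We give a short, self-contained proof of their theorem. The buffer has one slot for each value of each of the first $n-1$ agents, and we try to fit each arriving item in by shifting stored items between slots. If this fails, the slots we have examined contain an envy-free assignment of one item per agent, which can be read off directly. The argument needs neither Hall's Theorem nor an iterated deletion of items, and the buffer size is simply the number of slots.
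\end{abstract}

\section{Introduction}

When indivisible items arrive over time, it is natural to ask that their allocation be fair at every moment. If each item has to be given away on arrival, this is too much to ask, even for two agents and even for envy-freeness up to one item (EF1) \citep{HPPZ19}.

\citet{AGMP26} proposed giving the algorithm a \emph{reordering buffer}, in which a bounded number of items may wait. Their main theorem concerns $n$ agents who each use at most $k$ item values, of any sign. It says that a buffer of size $(n-1)k$ is enough to maintain EF1 throughout, however long the stream is. Moreover, the allocation returns to exact envy-freeness (EF) after every $n$ allocated items, except for the last $(n-1)k$.

The difficulty lies in finding, among the waiting items, one item per agent so that nobody prefers another agent's item. Their proof (Lemma~4.8 of their paper) tries to match the agents to their favorite items. When this fails, it takes a set of agents violating Hall's condition, separates the contested items from the uniquely demanded ones, deletes the former, and starts again. It then shows that each round deletes fewer items than there are agents who lose all their favorites, and sums over rounds and agents to show that the items never run out. We know of no other proof.

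\subsection{Our Contribution}

We prove the theorem in full, for mixed manna, in both allocation models of \citet{AGMP26}, and with the same buffer size.

\begin{enumerate}[leftmargin=18pt,itemsep=0pt]
\item \textbf{One search in place of the deletion process.} In Section~\ref{sec:main}, we match items to \emph{slots}, which are agent--value pairs, instead of matching agents to their favorite items. One graph search either finds room for the new item or exhibits an envy-free assignment (Lemma~\ref{lem:key}). There are no rounds and nothing to count except the slots. The resulting algorithm spends $O(n^2k)$ operations per arrival.
\item \textbf{A direct treatment of the last items.} As in the original, the items left at the end are allocated by Double Round-Robin. In Appendix~\ref{app:drr}, a single pairing argument shows that all of its intermediate allocations are EF1, without assuming that the final one is.
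\end{enumerate}

These two parts form the whole proof, which relies on no outside result. The original theorem is worded for a particular algorithm, Store-and-Match. Appendix~\ref{app:sam}, which is not needed for the rest, shows that counting slots verifies that algorithm too.

\subsection{Further related work}

\textbf{Temporal fairness and mixed manna.} Fairness at every time step is studied by \citet{HPPZ19}, \citet{CES25} and \citet{ELLNT25}. Double Round-Robin and the definition of EF1 for mixed manna are due to \citet{ACIW22}. That this algorithm is EF1 at every step is Lemma~A.2 of \citet{AGMP26}; \citet{CLT26} prove a related statement for common rankings. Our proof of it is the usual round-robin comparison of consecutive picks. The overall plan of envy-free batches, a queue, and a final Double Round-Robin is taken from \citet{AGMP26}.

\textbf{Envy-free matchings.} Assigning one item per agent without envy is the house allocation problem of \citet{GSV19}. They decide whether a solution exists by repeatedly deleting the favorite items of a minimal Hall violator, much as Store-and-Match does. They, and also \citet{AS22}, use reachability along alternating paths. We use it in a different graph, where the reachable items are the ones to allocate from.

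\textbf{Augmenting paths and secretive agents.} Shifting items between slots is the classical augmenting-path step \citep{Kuhn55}, and the set reached by a failed search is a fundamental circuit of a transversal matroid \citep{EF65}. \citet{TCCYW26} use such shifts in online house allocation with subsidies. Letting one agent choose freely, and then serving the others whatever she chose, is familiar from fair division with a secretive agent \citep{ABR19}. What we add is the choice of slots, under which a failed search yields an envy-free assignment.

\section{Preliminaries}

Let $N=[n]=\{1,\dots,n\}$, with $n\ge2$, be the set of agents and let $M$ be a set of $m$ items. Agent $i$ has a value $v_i(g)\in\mathbb R$ for each item $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq M$. The instance is a \emph{personalized $k$-value instance} if $|\{v_i(g):g\in M\}|\le k$ for every $i$. A \emph{favorite} of $i$ in a set $S$ is an item of $S$ that maximizes $v_i$. An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of disjoint subsets of $M$; it is \emph{complete} if they cover $M$.

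\begin{definition}[EF and EF1]
Agent $i$ \emph{envies} agent $j$ if $v_i(A_i)<v_i(A_j)$. An allocation is \emph{EF} if nobody envies anybody. It is \emph{EF1} if, whenever $i$ envies $j$, some $g\in A_i\cup A_j$ satisfies $v_i(A_i\setminus\{g\})\ge v_i(A_j\setminus\{g\})$.
\end{definition}

By additivity, if we combine an EF allocation with an EF (resp.\ EF1) allocation of other items, the result is EF (resp.\ EF1).

\subsection{Online Fair Division}

One item arrives in each of the first $m$ time steps, and its values are revealed then. Allocation decisions are final. With a \emph{buffer of size $b$}, at most $b$ of the items that have arrived may be unallocated at the end of a step. The algorithm learns when the stream has ended, and then uses further steps to empty the buffer. In the \emph{SAS model} (Sustained Allocation of Singletons) it may allocate at most one item per step. In the \emph{DAB model} (Deferred Allocation of Batches) it may allocate any number.

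\begin{definition}[Temporal fairness]
A run ending in a complete allocation is \emph{temporal-EF1} if the allocation is EF1 after every step. It is \emph{temporal-EF/EF1} if, in addition, the allocation is EF after every step but the last.
\end{definition}

\section{A Slot-Based Framework}\label{sec:main}

The following are Theorems~4.1 and~4.2 of \citet{AGMP26}. We prove them using the algorithm Slot-and-Shift (Algorithm~\ref{alg:main}).

\begin{theorem}\label{thm:sas}
In the SAS model, a polynomial-time online algorithm with a buffer of size $(n-1)k$ is temporal-EF1 on all personalized $k$-value instances. Moreover, for every multiple $t$ of $n$ with $t\le m-(n-1)k$, its allocation is EF once $t$ items have been allocated.
\end{theorem}

\begin{theorem}\label{thm:dab}
In the DAB model, a polynomial-time online algorithm with a buffer of size $(n-1)k$ is temporal-EF/EF1 on all personalized $k$-value instances.
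\end{theorem}

Call an assignment $\mu$ of $n$ distinct items, one to each agent, a \emph{batch} if $v_i(\mu(i))\ge v_i(\mu(j))$ for all $i,j\in N$. Our task is to keep producing batches while few items wait.

\subsection{The Illustrative Case of Two Agents}

Keep one slot for each value of agent~1, and put each arriving item in the slot of its value. If that slot is taken, we have two items between which agent~1 is indifferent. Agent~2 takes the one she prefers and agent~1 takes the other. This is a batch, and at most $k$ items ever wait in slots.

With more agents, an item has several slots it could use, so we first try to make room for it by moving other items.

\subsection{Any Number of Agents}

\begin{definition}[Slots]
A \emph{slot} is a pair $(i,\alpha)$, where $i\in[n-1]$ and $\alpha$ is a value that agent $i$ has for some item. An item $x$ \emph{fits} the $n-1$ slots $(i,v_i(x))$, $i\in[n-1]$.
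\end{definition}

There are at most $(n-1)k$ slots, and each can be created when its value first appears. A slot is either empty or holds one item that fits it. No item is in two slots.

Suppose that an item $g$ has just arrived, and so has no slot. Write $x\to y$ if $y$ is in a slot that $x$ fits, and let $R$ be the set of items reachable from $g$ along arrows, including $g$. We can \emph{free} any item $h\in R$ as follows. Take a simple path $g=x_0\to x_1\to\dots\to x_\ell=h$, and for each $s\in[\ell]$ move $x_{s-1}$ into the slot that held $x_s$. Now $h$ has no slot, and
\begin{equation}\label{eq:free}
\text{the slots that held the items of $R\setminus\{g\}$ hold the items of $R\setminus\{h\}$.}
\end{equation}
All other slots are unchanged. So if some $h\in R$ fits an empty slot, we free $h$ and put it there, and every item has a slot. Otherwise we obtain a batch.

\begin{lemma}\label{lem:key}
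Suppose that no item of $R$ fits an empty slot, and let $\alpha_i=\max_{x\in R}v_i(x)$. Free a favorite $h$ of agent $n$ in $R$. Then assigning $h$ to agent $n$, and the item in slot $(i,\alpha_i)$ to each agent $i<n$, is a batch.
\end{lemma}

\begin{proof}
Let $i<n$, and consider the slots before $h$ is freed. Some $x\in R$ fits $(i,\alpha_i)$, so this slot holds an item $y$. Since $x\to y$, we have $y\in R\setminus\{g\}$. By \eqref{eq:free}, after $h$ is freed the slot holds an item of $R\setminus\{h\}$. That item fits the slot, so it is worth $\alpha_i$ to agent $i$. Different slots hold different items. Thus the agents receive $n$ distinct items of $R$, and each receives a favorite of hers in $R$.
\end{proof}

Algorithm~\ref{alg:main} puts the batches in a first-in, first-out queue $Q$. To \emph{serve} $Q$ means to allocate and remove its first entry (SAS) or all its entries (DAB), if it has any. The buffer consists of the items in the slots and in $Q$. For the end of the stream we use Double Round-Robin, which takes any set of items offline and, in polynomial time, allocates them one by one so that the allocation is always EF1 (Lemma~\ref{lem:drr}).

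\begin{algorithm}[ht]
\caption{Slot-and-Shift}\label{alg:main}
\begin{algorithmic}[1]
\State Start with all slots and the queue $Q$ empty
\For{each arriving item $g$}
  \State $R\gets$ the set of items reachable from $g$
  \If{some $h\in R$ fits an empty slot}
    \State Free $h$ and put it in that slot
  \Else
    \State Form the batch of Lemma~\ref{lem:key} and move its items, with their recipients, to $Q$
  \EndIf
  \State Serve $Q$
\EndFor
\State Run Double Round-Robin on the items in the slots, and move them to $Q$ in that order
\State Serve $Q$ once per time step until it is empty
\end{algorithmic}
\end{algorithm}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:sas} and~\ref{thm:dab}}]
Let $b=(n-1)k$.

\emph{Buffer size.} If a step allocates an item, the number of waiting items does not grow, since at most one item arrives. If a step allocates nothing, then $Q$ is empty, so all waiting items are in slots and there are at most $b$ of them. By induction, at most $b$ items wait at the end of every step.

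\emph{Fairness.} The items are allocated batch by batch, followed by at most $b$ items allocated by Double Round-Robin. A batch is an EF allocation, so the allocation is EF whenever a batch is completed. Any part of a batch is EF1: if both or neither of $i$ and $j$ have received their item, then $i$ does not envy $j$, and if just one has, we remove that item. Any initial part of Double Round-Robin is EF1 by Lemma~\ref{lem:drr}. Hence the allocation is always an EF allocation combined with an EF1 allocation, and so is EF1.

In the SAS model, the first $m-b$ allocated items all belong to batches, which gives EF at the multiples of $n$ up to $m-b$. In the DAB model, every step but the last allocates a whole batch or nothing, and so ends with an EF allocation.

\emph{Running time.} Each arrival requires one search among at most $b+1$ items, each of which fits $n-1$ slots. This takes $O(nb)=O(n^2k)$ operations. Double Round-Robin is run once, on at most $b$ items.
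\end{proof}

\section{Discussion and Open Questions}

Slot-and-Shift needs no advance knowledge of $k$, $m$ or the values. The proof uses $k$ only to count slots. So if agent $i$ has $k_i$ distinct values, the same guarantees hold with $k_1+\dots+k_{n-1}$ in place of $(n-1)k$, and the additive valuation of agent $n$ can be arbitrary. (The count in \citet{AGMP26} also uses the bound $k$ for only $n-1$ agents.)

\citet{AGMP26} show that $(n-1)k$ cannot be lowered in Theorem~\ref{thm:dab}. For temporal-EF1 in the SAS model their lower bound is $\Omega(\sqrt k)$, and our proof does not narrow that gap.

\appendix

\section{The Double Round-Robin Algorithm}\label{app:drr}

Given a set of items, let $C$ consist of those that nobody values positively. Pad $C$ with dummy items, worth $0$ to everyone, until $n$ divides $|C|$. The algorithm of \citet{ACIW22} has two phases.
\begin{enumerate}[leftmargin=18pt,itemsep=0pt]
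\item In rounds with order $1,\dots,n$, each agent picks a favorite among the remaining items of $C$, until $C$ is exhausted.
\item In rounds with order $n,\dots,1$, each agent picks a favorite among the remaining items if it has positive value for her, and a new dummy otherwise, until no item remains.
\end{enumerate}
Dummies are discarded and use no time step. Every item outside $C$ is positive for someone, so each round of Phase~2 allocates a real item, and the running time is polynomial.

\begin{lemma}\label{lem:drr}
The allocation built by Double Round-Robin is EF1 after every pick.
\end{lemma}

\begin{proof}
Stop at any moment and fix agents $i\ne j$. Within a phase their picks alternate. Pair each pick of $i$ with the next pick of $j$ in the same phase, if it has been made. Agent $i$ weakly prefers her pick to all later picks in its phase, so each pair contributes at least $0$ to $v_i(A_i)-v_i(A_j)$.

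In each phase, only the first pick of $j$ and the last pick of $i$ can be unpaired. For agent $i$, all picks in Phase~1 are worth at most $0$, and her own picks in Phase~2 are worth at least $0$. So a negative contribution can come only from
\begin{center}
(a) an unpaired pick of $i$ in Phase~1, \quad or \quad (b) an unpaired pick of $j$ in Phase~2.
\end{center}
If (b) occurs, then $j>i$ and Phase~1 is complete, so $j$ followed $i$ in each of its rounds and (a) does not occur. Thus at most one item contributes negatively, and removing it eliminates any envy.
\end{proof}

\section{The Store-and-Match Algorithm}\label{app:sam}

Here we check that Theorems~\ref{thm:sas} and~\ref{thm:dab} also hold for the algorithm of \citet{AGMP26}. It stores arrivals in a buffer of size $b=(n-1)k$. When an item arrives to a full buffer and no batch is pending, it lets $R$ be the $b+1$ items on hand and runs the following loop, in which $\Gamma(X)$ is the set of favorites in $R$ of the agents in $X$.
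\begin{quote}
While the agents cannot be matched to distinct favorites in $R$, take any $X\subseteq N$ with $|\Gamma(X)|<|X|$, and delete from $R$ the set $H$ of items that are favorites of at least two agents of $X$.
\end{quote}
When there is no such matching, such an $X$ exists by Hall's Theorem \citep{Hall35}, and one can be found in polynomial time \citep[Lemma~2.1]{GSV19}. The final matching is a batch. It is handed out at once (DAB), or one item per step starting immediately (SAS), so the buffer never overflows. The at most $b$ items that remain at the end go to Double Round-Robin. The fairness argument of Section~\ref{sec:main} therefore applies unchanged, given the next lemma.

\begin{lemma}
The loop ends with a matching after at most $b$ iterations.
\end{lemma}

\begin{proof}
We claim that \emph{$R$ always has more items than there are slots that its items fit}; in particular, $R\neq\emptyset$. This holds at the start. In an iteration, let $L$ be the set of agents of $X$ whose favorites all lie in $H$. As \citet{AGMP26} observe, each agent of $X\setminus L$ has a favorite shared with no other agent of $X$, so
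\[
|H|\le|\Gamma(X)|-|X\setminus L|\le|L|-1 .
\]
For each $i\in L\setminus\{n\}$, no item of $R\setminus H$ fits the slot $(i,\max_{x\in R}v_i(x))$. So we lose at most $|L|-1$ items and at least $|L|-1$ slots, which proves the claim. The inequality also gives $L\ne\emptyset$, hence $H\ne\emptyset$. Thus $R$ shrinks in every iteration and never becomes empty.
\end{proof}

\end{document}
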